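\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\crb}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cinfty}{\mathcal{C}^\infty}
\newcommand{\holforms}{\mathrm{T}'}
\newcommand{\charforms}{\mathrm{T}^0}
\newcommand{\holsheaf}{\mathcal{T}'}
\newcommand{\charsheaf}{\mathcal{T}^0}
\newcommand{\qsheaf}{\mathcal{Q}}
\newcommand{\mmod}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\inte}{int}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
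\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\title[Infinitesimal automorphisms of minimal involutive structures]{Propagation of regularity for infinitesimal automorphisms\\ of minimal involutive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the singularities of an infinitesimal automorphism of a smooth nondegenerate involutive structure propagate along its orbits, provided that a certain sheaf of quadratic forms is locally finitely generated. This condition holds, for example, for abstract CR manifolds of any codimension with one nondegenerate Levi form, and for those of CR dimension one. For such structures minimality can replace the microlocal extension hypothesis in the regularity theorem of Lamel and Braun Rodrigues. Neither local integrability nor finite type is needed. If there is only one orbit, we also obtain unique continuation and finite dimensionality.
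\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper has two goals. The first is to show that the singularities of an infinitesimal automorphism of a smooth involutive structure $(M,\crb)$ propagate along the orbits of the structure. The second is to deduce regularity at minimal points, including points of infinite type at which the structure is not locally integrable.

For CR submanifolds of complex space the role of minimality is well understood. By Tumanov's theorem \cite{Tum}, CR functions extend holomorphically to a wedge at a minimal point. Tr\'epreau \cite{Tre} showed that wedge extension propagates along CR orbits, and Merker \cite{Mer94} and J\"oricke \cite{Jor} showed that it holds everywhere if there is a single orbit. These results depend on the embedding.

In the abstract setting, wedge extension has been replaced by a hypothesis of \emph{microlocal extension}, which confines the wave front set, fibre by fibre, to a convex cone containing no line; see \cite{FL,LM}. Under this hypothesis F\"urd\"os and Lamel \cite{FL} proved that infinitesimal automorphisms of finitely nondegenerate CR manifolds are smooth. Lamel and Braun Rodrigues \cite{LBR} passed to general involutive structures by studying the restriction $X^\sharp$ of a vector field $X$ to the bundle $\holforms=\crb^\perp$. Their main regularity result \cite[Theorem 1.3]{LBR} says that, at a nondegenerate point with normal crossing exceptional locus, microlocal extension forces a bounded infinitesimal automorphism to be smooth. To verify the hypothesis they prove a vector-valued form of the Lewy theorem of Berhanu and Xiao \cite{BX}. It gives no information at a characteristic covector whose Levi form vanishes. A different method, the complete systems of Kim and Zaitsev \cite{KZ}, shows that sufficiently differentiable diffeomorphisms of finitely nondegenerate abstract CR manifolds are smooth. It requires finite type.

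Our results go beyond finite type. Nondegeneracy means that the characteristic forms $\theta$ and their derivatives along $\crb$ span $\holforms$. We call $M$ \emph{tame} at $p$ if the module generated by the symmetric products $\theta\theta'$ and their derivatives along $\crb$ is finitely generated near $p$ (Definition~\ref{def:tame}). Every structure is tame on a dense open set, and Proposition~\ref{prop:tame} gives criteria which can be checked at a given point. Infinitesimal automorphisms are allowed to have distribution coefficients throughout.

\begin{thm}\label{thm:propagation}
Let $(M,\crb)$ be a smooth nondegenerate involutive structure and let $X$ be an infinitesimal automorphism.
\begin{enumerate}
\item[(i)] The set $\WF(X^\sharp)$ is invariant under $\xi\mapsto-\xi$. Its elements annihilate the sections of $\crb$ and $\overline\crb$ and all their iterated brackets.
\item[(ii)] Assume that $M$ is tame at each point which is not of finite type. Then $\WF(X^\sharp)$ is invariant under the cotangent lift of the flow of $\real L$, for every local section $L$ of $\crb$. It consists of covectors which are conormal to the orbits, and so $X^\sharp$ is smooth on every open orbit.
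\end{enumerate}
\end{thm}

The symmetry in (i) is the mechanism behind \cite[Theorem 1.3]{LBR}, since a symmetric set of nonzero covectors in a cone containing no line is empty. The main point is (ii). It gives a regularity theorem in which nothing is assumed about the wave front set of $X$.

\begin{thm}\label{thm:main}
Let $(M,\crb)$ be a smooth involutive structure which is nondegenerate and minimal at $p$. If $p$ is not of finite type, assume that $M$ is tame at $p$. Then $X^\sharp$ is smooth near $p$ for every infinitesimal automorphism $X$ defined near $p$. The vector field $X$ itself is smooth near $p$ if $\crb$ is CR, or if $X$ is bounded and $M$ has normal crossing exceptional locus at $p$.
\end{thm}

In the following two cases tameness is automatic. The first includes all strictly pseudoconvex CR manifolds.

\begin{cor}\label{cor:CR}
Let $M$ be a smooth abstract CR manifold of any codimension which is minimal at $p$. Assume either that the Levi form at some characteristic covector over $p$ is nondegenerate, or that $M$ has CR dimension one and is finitely nondegenerate at $p$. Then every infinitesimal CR automorphism with distribution coefficients defined near $p$ is smooth near $p$.
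\end{cor}

Minimality cannot be omitted: on $S^3\times\R_s$, the field $a(s)\partial_s$ is an infinitesimal automorphism for every real distribution $a$. In Section~\ref{sub:example} we give a structure covered by the corollary which is not locally embeddable and has no point of finite type.

The method also has global consequences, for which no normal crossing condition is needed.

\begin{thm}\label{thm:global}
Let $(M,\crb)$ be nondegenerate and tame at every point, and assume that $M$ is a single orbit. Then the sections $X^\sharp$, where $X$ runs through the infinitesimal automorphisms on $M$, are smooth and form a finite dimensional space. If one of them vanishes on a nonempty open set, it vanishes identically. If moreover the exceptional locus has empty interior, there is an integer $k_0$ such that every infinitesimal automorphism of class $\mathcal C^{k_0}$ on $M$ is smooth.
\end{thm}

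Example~\ref{exa:exceptional} shows that no $k_0$ works for all structures, even for polynomial structures on $\R^5$. In particular, the normal crossing condition cannot simply be deleted from Theorem~\ref{thm:main} or from \cite[Theorem 1.3]{LBR}. We do not know whether tameness can be deleted from Theorem~\ref{thm:main}. It does not follow from nondegeneracy (Example~\ref{exa:nottame}).

Let us describe the difficulty and how we deal with it. At a minimal point of infinite type, regularity has to be brought in from other points. But solutions of a system $Lf=Af$, with $L$ a smooth complex vector field, do not in general have propagation of regularity along the orbits. We work instead with quadratic expressions in the real components $u=\theta(X)$. Tameness gives them an equation of high order along $L$, and their positivity allows a commutator argument in the manner of H\"ormander \cite{Hor71}, with an iterated commutator and with no sign condition on the Levi form. The error terms involve all of $X^\sharp$, which might be several derivatives less regular than $u$. In Section~\ref{sec:loss} we show that this loss is arbitrarily small.

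\section{Involutive structures and their orbits}\label{sec:involutive}

We collect the notions that we need; see \cite{BCH,LBR} for more details. Let $M$ be a smooth second countable manifold of dimension $N$, and let $\crb\subset\C TM$ be a smooth subbundle of rank $n$ with $[\crb,\crb]\subset\crb$. Put $\holforms=\crb^\perp$ and $\charforms=\holforms\cap T^*M$. We write $\holsheaf$ for the sheaf of smooth sections of $\holforms$, and $\charsheaf$ for the sheaf of those which are real, the \emph{characteristic forms}.

The \emph{exceptional locus} is the set where $\crb\cap\overline\crb\neq0$, and $\crb$ is CR if this set is empty. Following \cite{LBR}, $M$ has \emph{normal crossing exceptional locus} at $p$ if near $p$ there are coordinates $x$, forms $\sigma_j$ spanning $\C T^*M$, and multi-indices $\gamma_j$ such that each $x^{\gamma_j}\sigma_j$ is a section of $\holsheaf+\overline{\holsheaf}$.

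\subsection{Infinitesimal automorphisms}
For a section $L$ of $\crb$, the Lie derivative $D_L\omega=d\omega(L,\cdot)$ maps $\holsheaf$ to itself. It is $\cinfty$-linear in $L$ and satisfies $[D_L,D_{L'}]=D_{[L,L']}$. We extend it to $\holforms\otimes\holforms$ by the Leibniz rule. Given a local frame $L_1,\dots,L_n$ of $\crb$ and a word $I=(i_1,\dots,i_j)$, we put $|I|=j$, $L^I=L_{i_1}\cdots L_{i_j}$ and $D^I=D_{L_{i_1}}\cdots D_{L_{i_j}}$.

A real vector field $X$ with distribution coefficients is an \emph{infinitesimal automorphism} if $\omega([L,X])=0$ for all local sections $\omega$ of $\holforms$ and $L$ of $\crb$. In that case $X^\sharp\colon\omega\mapsto\omega(X)$ is a real $\crb$-section in the following sense.

\begin{defn}
A \emph{real $\crb$-section} is a distribution section $f$ of $(\holforms)^*$ such that $L(f(\omega))=f(D_L\omega)$ for all $L$ and $\omega$, and $f(\theta)$ is real for every local characteristic form $\theta$.
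\end{defn}

\subsection{Orbits}
The \emph{orbit} of $p$ is the set of points $\Phi(p)$, where $\Phi$ is a finite composition of local flows of vector fields $\real L$, with $L$ a local section of $\crb$. By Sussmann's theorem \cite{Sus} it is an immersed submanifold, and its tangent space at $p$ is spanned by the vectors
\begin{equation}\label{e:sussmann}
(d\Phi_p)^{-1}\big((\real L)_{\Phi(p)}\big).
\end{equation}
We call $M$ \emph{minimal} at $p$ if, for every open neighbourhood $U$ of $p$, the orbit of $p$ in $(U,\crb|_U)$ is open. We call $p$ a point of \emph{finite type} if the sections of $\crb$ and $\overline\crb$ and their iterated brackets span $\C T_pM$. Finite type implies minimality.

We shall use Bony's invariance theorem in the following form.

\begin{thm}[{\cite[Th\'eor\`eme 2.1]{Bony}}]\label{thm:bony}
Let $Z$ be a closed subset of a manifold and $Y$ a smooth real vector field. Assume that $Y\varphi(z)=0$ whenever $\varphi$ is a smooth real function near $z\in Z$ such that $\varphi|_Z$ has a local maximum at $z$. Then every integral curve of $Y$ which meets $Z$ is contained in $Z$.
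\end{thm}

\subsection{A minimal structure without points of finite type}\label{sub:example}
Let $L'=Y_1'+iY_2'$ define a strictly pseudoconvex CR structure on a ball $B\subset\R^3$ centred at $0$. Take disjoint closed balls $B_j\subset B\setminus\{0\}$ which converge to $0$, with centres $q_j$. Choose real functions $b_j\in\cinfty_c(\inte B_j)$ with
\[
b_j(q_j)=0,\qquad db_j(q_j)=0,\qquad (Y_1')^2b_j(q_j)\neq0,
\]
so small that $\beta_1=\sum_{j\text{ odd}}b_j$ and $\beta_2=\sum_{j\text{ even}}b_j$ are smooth. On $M=B\times\R^2_s$ consider
\[
L=Y_1+iY_2,\qquad Y_1=Y_1',\qquad Y_2=Y_2'+\beta_1\partial_{s_1}+\beta_2\partial_{s_2}.
\]
This is a CR structure, and the contact form of $B$ pulls back to a characteristic form with nonzero Levi form. At each point one of $\beta_1,\beta_2$ vanishes to infinite order, so that $ds_1$ or $ds_2$ annihilates all brackets. Thus no point is of finite type.

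Over $q_j$, the span of $Y_1$, $Y_2$, $[Y_1,Y_2]$ and $[Y_1,[Y_1,Y_2]]$ contains $\partial_{s_1}$ if $j$ is odd and $\partial_{s_2}$ if $j$ is even. By Chow's theorem, $0$ can be joined to $q_j$ by flowing along $\pm Y_1'$ and $\pm Y_2'$ for a total time which tends to zero as $j\to\infty$. The flows of $Y_1$ and $Y_2$ preserve $\partial_{s_1}$ and $\partial_{s_2}$. Hence both fields are tangent to the orbit of the origin in any neighbourhood, and $M$ is minimal at the origin. In the same way every orbit in $M$ is open, so there is only one.

Corollary~\ref{cor:CR} and Theorem~\ref{thm:global} therefore apply. Yet arbitrarily close to the origin there are open sets on which $L=L'$, and these carry the nonsmooth infinitesimal automorphisms $a(s)\partial_{s_1}$. So no complete system can hold near the origin. If we take $L'$ nowhere locally integrable, as we may by \cite{JT}, then $M$ is not locally integrable at the origin either. Indeed, on these open sets first integrals of $L$ would restrict to first integrals of $L'$ on the slices $s=\text{const}$.

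\section{The quadratic characteristic sheaf}\label{sec:tame}

As in \cite{LBR}, $M$ is \emph{nondegenerate} at $p$ if the values $D^I\theta(p)$, for all words $I$ and all germs $\theta\in\charsheaf_p$, span $\holforms_p$. For CR structures this is finite nondegeneracy. We write $\omega\omega'=\frac12(\omega\otimes\omega'+\omega'\otimes\omega)$, which is a section of $S^2\holforms$.

\begin{defn}\label{def:tame}
Let $\qsheaf$ be the sheaf of $\cinfty$-modules generated by the sections $D^I(\theta\theta')$, where $I$ is any word and $\theta,\theta'$ are local characteristic forms. We say that $M$ is \emph{tame} at $p$ if finitely many sections of $\qsheaf$ over some neighbourhood $U$ of $p$ generate the stalk $\qsheaf_x$ for every $x\in U$.
\end{defn}

In the language of \cite{LBR}, $\qsheaf$ is the $\crb$-hull of the products of characteristic forms. Nondegeneracy and tameness are open conditions. If both hold at $p$, then on some neighbourhood $U$ of $p$ there are finitely many characteristic forms $\theta_\alpha$ and an integer $k$ such that
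\begin{align}
&\text{the } D^I\theta_\alpha \text{ with } |I|\le k \text{ span } \holforms \text{ over } U,\label{e:N}\\
&\text{the } D^I(\theta_\alpha\theta_\beta) \text{ with } |I|\le k \text{ generate } \qsheaf_x \text{ for all } x\in U.\label{e:T}
\end{align}
We call such a family \emph{adapted}. It remains adapted if we add finitely many characteristic forms. Tameness will be used only through the following consequence of \eqref{e:T}. Put $R=k+1$. For each section $L$ of $\crb$ there are, near any point of $U$, smooth functions $h_I^{\alpha\beta}$ with
\begin{equation}\label{e:monic}
D_L^R\sum_\alpha\theta_\alpha\otimes\theta_\alpha=\sum_{|I|<R}\sum_{\alpha,\beta}h_I^{\alpha\beta}\,D^I(\theta_\alpha\otimes\theta_\beta).
\end{equation}

To check tameness, choose a commuting frame $L_1,\dots,L_n$ near $p$, which is possible by involutivity. To a section $\omega$ of $\holforms$ or of $S^2\holforms$ associate the formal series
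\[
\widetilde\omega(\zeta)=\sum_{\gamma\in\mathbb N^n}\frac{\zeta^\gamma}{\gamma!}\,\big(D_{L_1}^{\gamma_1}\cdots D_{L_n}^{\gamma_n}\omega\big)(p).
\]
Then $\widetilde{\omega\omega'}=\widetilde\omega\,\widetilde{\omega'}$. Nondegeneracy at $p$ says that no nonzero linear form on $\holforms_p$ vanishes on all the series $\widetilde\theta$, $\theta\in\charsheaf_p$.

\begin{lem}\label{lem:quadric}
If no nonzero quadratic form on $\holforms_p$ vanishes on all $\widetilde\theta$, $\theta\in\charsheaf_p$, then $M$ is nondegenerate and tame at $p$.
\end{lem}

\begin{proof}
Nondegeneracy follows by considering squares of linear forms. A linear form on $S^2\holforms_p$ which annihilates all $D^I(\theta\theta)(p)$ is a quadratic form vanishing on all $\widetilde\theta$, and so is zero. Hence $\qsheaf$ contains a frame of $S^2\holforms$ near $p$.
\end{proof}

\begin{prop}\label{prop:tame}
\begin{enumerate}
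\item[(a)] A CR manifold is nondegenerate and tame at $p$ if the Levi form at some covector in $\charforms_p$ is nondegenerate.
\item[(b)] A CR manifold of CR dimension one is tame wherever it is nondegenerate.
\item[(c)] A real-analytic involutive structure is tame everywhere.
\item[(d)] Every involutive structure is tame on a dense open set.
\end{enumerate}
\end{prop}

\begin{proof}
For (a) and (b), let $\theta_1,\dots,\theta_d$ be a frame of $\charforms$, so that $\holforms$ has rank $n+d$. Let $\mathbb K$ be the field of fractions of $\C[[\zeta]]$. Let $q$ be a symmetric bilinear form on $\holforms_p$ with $q(\widetilde\theta,\widetilde\theta)=0$ for all $\theta\in\charsheaf_p$. By polarization, $q(\widetilde\theta,\widetilde{\theta'})=0$ for all $\theta,\theta'\in\charsheaf_p$. By Lemma~\ref{lem:quadric} it suffices to show that $q=0$.

(a) Choose $\theta$ with nondegenerate Levi form at $p$. Since $(D_{L_j}\theta)(\bar L_l)=-\theta([L_j,\bar L_l])$, the forms $\theta_\alpha$ and $D_{L_j}\theta$ give a basis of $\holforms_p$. So the series $\widetilde\theta_\alpha$ and $\partial_{\zeta_j}\widetilde\theta$ form a basis of $\holforms_p\otimes\mathbb K$. Differentiating $q(\widetilde\theta,\widetilde\theta)=0$, we see that $\widetilde\theta$ is $q$-orthogonal to this whole basis. Thus $q(\widetilde\theta,\cdot)=0$. As $q$ is constant, also $q(\partial_{\zeta_j}\widetilde\theta,\cdot)=0$. Together with $q(\widetilde\theta_\alpha,\widetilde\theta_\beta)=0$ this gives $q=0$.

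(b) The $\widetilde\theta_\alpha$ span a totally isotropic hyperplane in $\holforms_p\otimes\mathbb K$. Hence $q$ has rank at most two, and is the product of two linear forms $\lambda,\lambda'$ on $\holforms_p$. The real vector space $\charsheaf_p$ is then the union of the subspaces $\{\lambda(\widetilde\theta)=0\}$ and $\{\lambda'(\widetilde\theta)=0\}$, so it equals one of them. By nondegeneracy $\lambda=0$ or $\lambda'=0$.

(c) Characteristic forms are the smooth real solutions of a linear system with analytic coefficients. By Oka's coherence theorem and the flatness of the ring of smooth germs over the ring of analytic germs \cite[Chapter VI]{Mal}, $\charsheaf$ is generated near $p$ by finitely many analytic forms $\theta_\alpha$. Use an analytic frame of $\crb$. The ring of analytic germs is Noetherian, so for some $k$ the $D^I(\theta_\alpha\theta_\beta)$ with $|I|=k+1$ are combinations of those with $|I|\le k$ on a neighbourhood of $p$. Differentiating these relations gives \eqref{e:T}.

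(d) The dimension of the space of values of $\qsheaf_x$ at $x$ is lower semicontinuous, hence locally constant on a dense open set. There $\qsheaf$ is locally the sheaf of sections of a subbundle.
\end{proof}

\begin{exa}\label{exa:nottame}
Let $h$ be a nonzero germ of a smooth real function which is flat at $0\in\R$, and put $b(t_1)=(1,t_1,t_1^2+h(t_1))$. Consider the structure on $\R^3_s\times\R^2_t$, near $t=(0,1)$, with first integrals $W=s+it_2\,b\times b'$. As $b,b',b''$ are independent, this is a nondegenerate CR structure, and $\charsheaf$ is generated by $\theta=b\cdot dW$. In the frame $dW$, the quadratic form $x_1x_3-x_2^2$ maps $\qsheaf$ onto the ideal generated by all derivatives of $h$. If this ideal were finitely generated, $h$ would solve a monic homogeneous linear differential equation with smooth coefficients, and so would vanish near $0$. Thus the structure is not tame at $t=(0,1)$.
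\end{exa}

\section{Microlocal regularity of derivatives along the structure}\label{sec:loss}

This section uses only nondegeneracy. Let $U\subset\R^N$ be a coordinate patch on which \eqref{e:N} holds and $\holforms$ has a frame $(\omega^i)$. Let $f$ be a real $\crb$-section on $U$. Put $f_i=f(\omega^i)$, $u_\alpha=f(\theta_\alpha)$ and $u=(u_\alpha)$. If $L$ is a section of $\crb$ and $D_L\omega^i=\sum_jA_{ij}\omega^j$, then
\begin{equation}\label{e:system}
Lf_i=\sum_jA_{ij}f_j .
\end{equation}
By \eqref{e:N} there are smooth functions $c_i^{I\alpha}$, independent of $f$, such that
\begin{equation}\label{e:reflection}
f_i=\sum_{|I|\le k}\sum_\alpha c_i^{I\alpha}L^Iu_\alpha .
\end{equation}
In particular $\WF(f)=\WF(u)$. This set is invariant under $\xi\mapsto-\xi$, because $u$ is real.

For real $l\geq0$, let $\mmod_l$ and $\mathcal F_l$ be the $\cinfty(U)$-modules generated by the partial derivatives of order at most $l$ of the $u_\alpha$ and of the $f_i$, respectively. Put $\mmod=\bigcup_l\mmod_l$. By \eqref{e:reflection} we have $\mmod_l\subset\mathcal F_l\subset\mmod_{l+k}$. Since $[L,\partial^\gamma]$ has order at most $|\gamma|$, \eqref{e:system} gives $L\mathcal F_l\subset\mathcal F_l$. Finally, $\mmod_l$ is stable under complex conjugation. Therefore
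\begin{equation}\label{e:block}
L^j\mmod_l\subset\mmod_{l+k}\quad\text{and}\quad \bar L^j\mmod_l\subset\mmod_{l+k}\qquad\text{for all } j\geq0 .
\end{equation}

The next lemma is an operator version of iteration along Segre sets \cite{BER,KZ,Mer99}. The product formula in its proof is obtained by the recursion of Suzuki \cite{Suz}.

\begin{lem}\label{lem:powers}
Let $L$ be a section of $\crb$ over $U$ and $Y=L+\bar L$. For all integers $m,\nu\ge1$,
\[
Y^m\mmod_l\subset\mmod_{l+m/\nu+2^\nu k}.
\]
\end{lem}

\begin{proof}
We compute with formal power series in $t$ whose coefficients are differential operators. By the Baker--Campbell--Hausdorff formula, the series $\exp(\sum_{j\ge1}t^jB_j)$, where the $B_j$ are complex vector fields, form a group. We claim that there is a product $S_\nu(t)$ of $2^\nu$ factors, each of the form $e^{ctL}$ or $e^{ct\bar L}$ with $c\in\C$, such that
\[
S_\nu(t)=\exp\big(tY+O(t^{\nu+1})\big).
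\]
Take $S_1(t)=e^{tL}e^{t\bar L}$. Given $S_\nu$, choose $\lambda,\mu\in\C$ with $\lambda+\mu=1$ and $\mu/\lambda=e^{i\pi/(\nu+1)}$, and put $S_{\nu+1}(t)=S_\nu(\lambda t)S_\nu(\mu t)$. The commutator of the two exponents is $O(t^{\nu+2})$. Their terms of degree $\nu+1$ cancel, since $\lambda^{\nu+1}+\mu^{\nu+1}=0$. This proves the claim.

It follows that $e^{tY}=\exp(\sum_{j>\nu}t^jB_j)\,S_\nu(t)$ for certain vector fields $B_j$. Comparing the coefficients of $t^m$, we find that $Y^m$ is a linear combination of operators $B_{j_1}\cdots B_{j_e}\Pi$, where $e\le m/\nu$ and $\Pi$ is a product of $2^\nu$ powers of $L$ or $\bar L$. Now apply \eqref{e:block} to each of these powers.
\end{proof}

\begin{prop}\label{prop:loss}
Assume that $v\in\mmod$ is microlocally in $H^s$ at $\rho\in T^*U\setminus0$. Then $Lv$ and $\bar Lv$ are in $H^{s-\delta}$ at $\rho$, for every $\delta>0$ and every section $L$ of $\crb$.
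\end{prop}

\begin{proof}
Let $x_0$ be the base point of $\rho$. It suffices to treat a member $L$ of a frame. The real field $Y=\lambda L+\bar\lambda\bar L$ is nonzero at $x_0$ for all but at most two $\lambda$ on the unit circle, and $L$ and $\bar L$ are linear combinations of two such fields. So it suffices to show that $Yv\in H^{s-\delta}$ at $\rho$ when $Y(x_0)\neq0$. Choose coordinates near $x_0$ in which $Y=\partial_{x_1}$.

Near $x_0$, the distribution $u$ belongs to some Sobolev space. By Lemma~\ref{lem:powers} with $\nu>2/\delta$, we can fix $m$ so large that $Y^mv\in H^{s-m\delta}$ near $x_0$. Let $\Psi$ be a pseudodifferential operator of order $0$ which is elliptic at $\rho$, has kernel supported near $(x_0,x_0)$, and has microsupport in the open cone where $v\in H^s$. The iterated commutators of $Y$ with $\Psi$ have order $0$ and no larger microsupport. Moving the factors $Y$ to the left in $\Psi Y^m$ therefore gives
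\[
Y^m\Psi v=g+\sum_{j<m}Y^jg_j,\qquad g=\Psi Y^mv\in H^{s-m\delta},\quad g_j\in H^s .
\]
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and take Fourier transforms. Where $|\xi_1|\ge\langle\xi\rangle^\delta$ we obtain
\[
|\xi_1\widehat{\Psi v}|\le\langle\xi\rangle^{-(m-1)\delta}|\widehat g|+\sum_{j<m}|\widehat{g_j}| .
\]
Elsewhere $|\xi_1\widehat{\Psi v}|\le\langle\xi\rangle^\delta|\widehat{\Psi v}|$. Hence $Y\Psi v\in H^{s-\delta}$, and the same holds for $\Psi Yv=Y\Psi v-[Y,\Psi]v$.
\end{proof}

\begin{cor}\label{cor:loss}
\begin{enumerate}
\item[(a)] If $u\in H^s$ at $\rho$, then $f\in H^{s-\delta}$ at $\rho$ for every $\delta>0$.
\item[(b)] Every element of $\WF(f)$ annihilates the fields $L_j$, $\bar L_j$ and all their iterated brackets.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\mmod$ is stable under differentiation, Proposition~\ref{prop:loss} can be applied repeatedly. With \eqref{e:reflection} this gives (a). Let $B$ be one of the fields in (b), and let $\Gamma$ be the open cone where it is elliptic. If $u\in H^s$ at $\rho\in\Gamma$, then $Bu\in H^{s-1/2}$ at $\rho$ by the proposition, and so $u\in H^{s+1/2}$ at $\rho$. Thus $u\in H^s$ on $\Gamma$ for every $s$, and $\Gamma\cap\WF(u)=\emptyset$.
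\end{proof}

\section{An iterated commutator argument}\label{sec:commutator}

We identify cones in $T^*M\setminus0$ with subsets of the cosphere bundle $S^*M$, and functions on $S^*M$ with functions homogeneous of degree $0$. The cotangent lift of $L=\sum_j\ell_j\partial_{x_j}$ is
\[
H_L=\sum_j\ell_j\partial_{x_j}-\sum_{i,j}\xi_i(\partial_{x_j}\ell_i)\partial_{\xi_j}.
\]
It preserves homogeneity, and so defines a vector field on $S^*M$. We write $S^m$ for the symbol class $S^m_{1,0}$ and $\Op$ for the standard quantization.

We shall use the sharp G\aa rding inequality for systems \cite{LN}, \cite[Section 18.1]{Hor85}. It says that if $P\in S^m$ is a square matrix and $\real P:=(P+P^*)/2\ge0$ for $|\xi|\geq2$, then
\[
\real(\Op(P)v,v)_{L^2}\ge-C\|v\|^2_{H^{(m-1)/2}},
\]
with $C$ uniform for $P$ in a bounded subset of $S^m$. We also need an elementary localization.

\begin{lem}\label{lem:cutoff}
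Let $Z$ be a closed subset of a manifold, and let $\varphi_0$ be a smooth real function such that $\varphi_0|_Z$ has a local maximum at $z_0\in Z$. Let $H$ be a complex vector field with $H\varphi_0(z_0)\ne0$. Then there are an arbitrarily small compact neighbourhood $K$ of $z_0$, a smooth real function $\varphi$ near $K$, and $\kappa\in\cinfty_c(\inte K)$ equal to $1$ on an open neighbourhood $G$ of $z_0$, such that
\[
\varphi(z_0)>0,\qquad H\varphi\ne0\text{ on }K,\qquad Z\cap K\cap\{\varphi\ge0\}\subset G .
\]
\end{lem}

\begin{proof}
In local coordinates put $\varphi=\varphi_0-\varphi_0(z_0)-|z-z_0|^2+r^2$, with $r>0$ small. Let $K$ be the closed ball of radius $3r$ and $G$ the open ball of radius $2r$ about $z_0$.
\end{proof}

\begin{prop}\label{prop:normal}
Let $M$ be nondegenerate and tame at $x_0$, let $f$ be a real $\crb$-section near $x_0$, and let $\rho_0\in\WF(f)$ lie over $x_0$. Let $\varphi_0$ be a smooth real function near $\rho_0$ in $S^*M$ whose restriction to $\WF(f)$ has a local maximum at $\rho_0$. Then $H_L\varphi_0(\rho_0)=0$ for every section $L$ of $\crb$.
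\end{prop}

\begin{proof}
Suppose that $H_L\varphi_0(\rho_0)\neq0$. We use the notation of Section~\ref{sec:loss} for an adapted family, on a patch $U$ where \eqref{e:monic} holds. Apply Lemma~\ref{lem:cutoff} to $Z=\WF(f)=\WF(u)$ and $H=H_L$, with $K\subset S^*U$. Choose $\kappa_1\in\cinfty_c(G)$ with $0\le\kappa_1\le1$ and $\kappa_1=1$ near the compact set $Z\cap K\cap\{\varphi\ge0\}$. Put $\Gamma=\inte K\cap\{\varphi>0\}$. We shall prove that
\begin{equation}\label{e:gain}
u\in H^s\text{ on }\Gamma\quad\Longrightarrow\quad u\in H^{s+1/4}\text{ on }\Gamma .
\end{equation}
The hypothesis of \eqref{e:gain} holds for some $s$. So \eqref{e:gain} implies $\Gamma\cap Z=\emptyset$, which contradicts $\rho_0\in\Gamma\cap Z$.

\emph{Step 1: microlocalization.} Assume that $u\in H^s$ on $\Gamma$. Since $u$ is real, it is also in $H^s$ on $-\Gamma$. By Corollary~\ref{cor:loss}(a), $f\in H^{s-1/4}$ on $\Gamma\cup-\Gamma$. Fix $\varepsilon>0$. The set $K_\varepsilon=\supp\kappa\cap\{\varphi\ge\varepsilon\}$ is a compact subset of $\Gamma$. Choose a scalar operator $\Psi$ of order $0$, with real kernel compactly supported in $U\times U$, which has microsupport in $\Gamma\cup-\Gamma$ and is microlocally the identity near $K_\varepsilon\cup-K_\varepsilon$. Put
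\[
F_i=\Psi f_i\in H^{s-1/4},\qquad v_\alpha=\Psi u_\alpha\in H^s .
\]
These distributions have compact support in $U$, and the $v_\alpha$ are real. Write $\theta_\alpha=\sum_i\theta_{\alpha i}\omega^i$. The wave front sets of
\begin{equation}\label{e:errors}
LF_i-\sum_jA_{ij}F_j\qquad\text{and}\qquad v_\alpha-\sum_i\theta_{\alpha i}F_i
\end{equation}
do not meet $K_\varepsilon\cup-K_\varepsilon$. The same holds with $L$ replaced by $L_1,\dots,L_n$ and $A$ by the corresponding matrices.

\emph{Step 2: a bilinear identity.} Put $m=2s+\frac12$, so that $F_i\in H^{(m-1)/2}$. Let $\Sigma$ be the space of symbols in $S^{m-2}$ which are supported in $|\xi|\ge1$ and in the cone over $K_\varepsilon$. Let $\langle\cdot,\cdot\rangle$ denote the \emph{bilinear} pairing given by Lebesgue measure. For $a\in\Sigma$ and a smooth section $c=\sum c_{ij}\,\omega^i\otimes\omega^j$, define
\[
\mathcal W(a,c)=\sum_{i,j}\langle\Op(ac_{ij})F_j,F_i\rangle .
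\]
We write $\equiv$ between two functions of $a\in\Sigma$ if their difference is bounded by a continuous seminorm of $a$ in $S^m$. Two kinds of terms are negligible in this sense:
\begin{itemize}
\item pairings of $F$ with itself through a symbol in $S^{m-1}$ which depends continuously on $a\in S^m$;
\item pairings through $\Op(ha)$, with $h\in\cinfty(U)$, in which one of the two entries has no wave front set in $K_\varepsilon\cup-K_\varepsilon$.
\end{itemize}
In particular, by \eqref{e:errors},
\begin{equation}\label{e:W1}
\mathcal W(a,hc)=\mathcal W(ha,c),\qquad \mathcal W(a,\theta_\alpha\otimes\theta_\beta)\equiv\langle\Op(a)v_\beta,v_\alpha\rangle .
\end{equation}

The operator $B=\Op(ac_{ij})$ has order $m-2$, so we may integrate by parts:
\[
\langle BLF_j,F_i\rangle+\langle BF_j,LF_i\rangle=-\big\langle([L,B]+(\divg L)B)F_j,F_i\big\rangle .
\]
Modulo $S^{m-1}$, the symbol of $[L,B]$ is $(H_La)c_{ij}+a\,Lc_{ij}$. On the left we use \eqref{e:errors} to replace $LF$ by $AF$. Now sum over $i,j$ and compare with
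\[
D_Lc=\sum_{i,j}(Lc_{ij})\,\omega^i\otimes\omega^j+\sum_{i,j,l}c_{ij}\big(A_{il}\,\omega^l\otimes\omega^j+A_{jl}\,\omega^i\otimes\omega^l\big).
\]
We obtain
\begin{equation}\label{e:W2}
\mathcal W(a,D_Lc)\equiv\mathcal W\big(-(H_L+\divg L)a,\,c\big),
\end{equation}
and likewise for $L_1,\dots,L_n$.

The operators $H_L+\divg L$ preserve $\Sigma$ and are continuous on it for the topology of $S^m$. So \eqref{e:W2} can be iterated. Applying $\mathcal W(a,\cdot)$ to \eqref{e:monic} and using \eqref{e:W1} and \eqref{e:W2}, we find
\begin{equation}\label{e:identity}
\sum_{\alpha,\beta}\big\langle\Op(P(a)_{\alpha\beta})v_\beta,v_\alpha\big\rangle\equiv0,\qquad P(a)=\big((-H_L)^Ra\big)\Id+Q(a).
\end{equation}
Here $Q$ is a fixed matrix whose entries are polynomials of degree less than $R$ in $H_{L_1},\dots,H_{L_n}$, with coefficients in $\cinfty(U)$. Because $v$ is real, the sum in \eqref{e:identity} equals the Hermitian product $(\Op(P(a))v,v)_{L^2}$.

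\emph{Step 3: choice of the symbol.} For $\tau\geq1$, let $\chi(t)=e^{-\tau/t}$ for $t>0$ and $\chi(t)=0$ for $t\le0$. For $t$ in a bounded interval $(0,t_0]$ and fixed $j$,
\[
\chi^{(j)}(t)=(\tau/t^2)^j\chi(t)\big(1+O(1/\tau)\big).
\]
Let $\psi(\xi)\geq 0$ be smooth, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. For $0\le\eta\le1$ put
\[
\Lambda_\eta=\psi^2|\xi|^m(1+\eta|\xi|^2)^{-1},\qquad
a_\eta=\big(\overline{-H_L\varphi}\big)^R\,\kappa\,\chi(\varphi-\varepsilon)\,\Lambda_\eta .
\]
The $a_\eta$ are bounded in $S^m$, and they belong to $\Sigma$ when $\eta>0$. For $|\xi|\ge2$ we have $|\partial_\xi^\gamma\Lambda_\eta|\le C_\gamma|\xi|^{-|\gamma|}\Lambda_\eta$, uniformly in $\eta$.

Consider the part of the cone over $G$ where $|\xi|\geq2$. There $\kappa=1$, and the leading term of $P(a_\eta)$ is the one in which $\chi$ is differentiated $R$ times. So for $t=\varphi-\varepsilon>0$,
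\[
P(a_\eta)=(\tau/t^2)^R\chi(t)\,\Lambda_\eta\,\big(|H_L\varphi|^{2R}\,\Id+O(1/\tau)\big)
\]
uniformly in $\eta$, while $P(a_\eta)=0$ for $t\le0$. As $|H_L\varphi|$ is bounded below on $K$, we can fix $\tau$ so large that, in this region and for all $\eta$,
\begin{equation}\label{e:positive}
\real P(a_\eta)\ge\chi(\varphi-\varepsilon)\,\Lambda_\eta\,\Id .
\end{equation}

\emph{Step 4: conclusion.} The symbols $b_\eta=\kappa_1\chi(\varphi-\varepsilon)^{1/2}\Lambda_\eta^{1/2}$ are smooth and bounded in $S^{m/2}$. By \eqref{e:positive}, $\real(\kappa_1P(a_\eta))\ge b_\eta^2\,\Id$ for $|\xi|\ge2$. The sharp G\aa rding inequality and the symbol calculus give, for $\eta>0$,
\[
\|\Op(b_\eta)v\|_{L^2}^2\le\real\big(\Op(\kappa_1P(a_\eta))v,v\big)_{L^2}+C\|v\|^2_{H^{s-1/4}},
\]
with $C$ independent of $\eta$. (This extends from test functions to $v$ by density, since for $\eta>0$ the quadratic forms involved have order at most $m-1$.)

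The symbols $(1-\kappa_1)P(a_\eta)$ are bounded in $S^m$ and supported in a fixed closed cone disjoint from $\WF(v)$. Their quadratic forms on $v$ are therefore bounded. By \eqref{e:identity}, the right hand side above is bounded independently of $\eta$. Letting $\eta\to0$, we get $\Op(b_0)v\in L^2$.

At the points of $Z\cap\Gamma\cap\{\varphi>\varepsilon\}$, the symbol $b_0$ is elliptic of order $s+\frac14$ and $v=u$ microlocally. Thus $u\in H^{s+1/4}$ at these points. Since $\varepsilon>0$ was arbitrary and $u$ is microlocally smooth off $Z$, this proves \eqref{e:gain}.
\end{proof}

\section{Proofs of Theorems \ref{thm:propagation} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:propagation}]
We prove the statements for any real $\crb$-section $f$ in place of $X^\sharp$. Part (i) follows from the remark after \eqref{e:reflection} and from Corollary~\ref{cor:loss}(b).

By (i), $\WF(f)$ has no element over a point of finite type. Under the assumption of (ii), Proposition~\ref{prop:normal} therefore applies at every point of $\WF(f)$. For real $\varphi_0$ we have $H_{\real L}\varphi_0=\real H_L\varphi_0$. Theorem~\ref{thm:bony}, applied in the cosphere bundle, now shows that $\WF(f)$ is invariant under the flow of $H_{\real L}$. This flow is the cotangent lift of the flow of $\real L$.

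Let $\xi\in\WF(f)$ lie over $p$, and let $\Phi$ be a composition of flows as in \eqref{e:sussmann}. Then $\xi\circ(d\Phi_p)^{-1}$ belongs to $\WF(f)$, so by (i) it annihilates every $(\real L)_{\Phi(p)}$. Thus $\xi$ annihilates the vectors \eqref{e:sussmann}, which span the tangent space of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a neighbourhood $U$ of $p$ on which $X$ is defined, the structure is nondegenerate, and every point is tame or of finite type. The orbit of $p$ in $U$ is open, and $X^\sharp$ is smooth on it by Theorem~\ref{thm:propagation}. Since $X$ is real, $\sigma(X)$ is smooth there for every section $\sigma$ of $\holsheaf+\overline{\holsheaf}$. In the CR case every smooth $1$-form is such a section.

In the normal crossing case we finish as in \cite{LBR}. The functions $\sigma_j(X)$ are bounded, and the products $x^{\gamma_j}\sigma_j(X)$ are smooth. If $g$ is bounded and $x_ig$ is smooth, then $x_ig$ vanishes on $\{x_i=0\}$, and so $g$ agrees almost everywhere with a smooth function. Removing the factors of $x^{\gamma_j}$ one at a time shows that each $\sigma_j(X)$ is smooth.
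\end{proof}

Corollary~\ref{cor:CR} follows from Theorem~\ref{thm:main} and parts (a) and (b) of Proposition~\ref{prop:tame}.

\section{Proof of Theorem \ref{thm:global}}

Let $M$ be as in Theorem~\ref{thm:global}, and let $\mathfrak g$ be the real vector space of all real $\crb$-sections on $M$. Its elements are smooth, by the proof of Theorem~\ref{thm:propagation}. Multiplying local adapted families by real cutoff functions, we obtain a locally finite family $(\theta_\alpha)$ of characteristic forms on $M$ which is adapted near every point. Fix a smooth positive density. For $f\in\mathfrak g$ and an open set $O\Subset M$, put
\[
u_\alpha=f(\theta_\alpha),\qquad w=\sum_\alpha u_\alpha^2,\qquad \|f\|_O^2=\int_Ow .
\]

\begin{lem}\label{lem:harnack}
For nonempty open sets $O,O'\Subset M$ there is a constant $C$ such that $\|f\|_{O'}\le C\|f\|_O$ for all $f\in\mathfrak g$.
\end{lem}

\begin{proof}
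Fix $O$, and let $Z$ be the complement of the union of all $O'$ for which such a constant exists. The set $Z$ is closed and disjoint from $O$. By compactness it suffices to show that $Z$ is empty. Since $M$ is a single orbit, it is enough to check the hypothesis of Theorem~\ref{thm:bony} for each field $\real L$.

Suppose that $\varphi_0|_Z$ has a local maximum at $x_0\in Z$ and that $L\varphi_0(x_0)\neq0$. Take $K,G,\kappa,\varphi$ from Lemma~\ref{lem:cutoff} with $H=L$, inside a coordinate patch where \eqref{e:monic} holds. Evaluating $f\otimes f$ on \eqref{e:monic} gives
\[
L^Rw=\sum_{|I|<R}\sum_{\alpha,\beta}h_I^{\alpha\beta}L^I(u_\alpha u_\beta).
\]
Multiply by $a=(\overline{-L\varphi})^R\kappa\,\chi(\varphi)$, with $\chi$ as in Section~\ref{sec:commutator}, and integrate by parts. We get
\[
\int\sum_{\alpha,\beta}P_{\alpha\beta}\,u_\alpha u_\beta\,dx=0,\qquad P=\big((-L)^Ra\big)\Id+Q(a),
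\]
where $Q$ is a matrix of differential operators of order less than $R$, independent of $f$. The computation which gave \eqref{e:positive} shows that $\real P\ge\chi(\varphi)\,\Id$ on $G$ if $\tau$ is large. Since the $u_\alpha$ are real, it follows that
\[
\int_G\chi(\varphi)\,w\,dx\le C\int_{K'}w\,dx,\qquad K'=(K\cap\{\varphi\ge0\})\setminus G .
\]
The set $K'$ is compact and disjoint from $Z$, so the right hand side is at most $C'\|f\|_O^2$. As $\chi(\varphi(x_0))>0$, we conclude that $x_0\notin Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix a nonempty open set $O\Subset M$. If $\|f\|_O=0$, then all the $u_\alpha$ vanish by Lemma~\ref{lem:harnack}, and $f=0$ by \eqref{e:reflection}. This proves unique continuation, and shows that $\|\cdot\|_O$ is a norm on $\mathfrak g$.

Along a Cauchy sequence for this norm, the $u_\alpha$ converge in $L^2_{\rm loc}(M)$ by Lemma~\ref{lem:harnack}. By \eqref{e:reflection} the sequence converges in the sense of distributions, and its limit is again a real $\crb$-section. So $\mathfrak g$ is a Banach space, continuously embedded in the distribution sections. By the closed graph theorem, its inclusion into the Fr\'echet space of smooth sections is continuous. By the Arzel\`a--Ascoli theorem, its unit ball is then precompact for $\|\cdot\|_O$. Hence $\dim\mathfrak g<\infty$.

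Let $\mathfrak a_j$ be the space of infinitesimal automorphisms of class $\mathcal C^j$ on $M$. If $X\in\mathfrak a_0$ and $X^\sharp=0$, then $X$ takes values in $\crb\cap\overline\crb$, and so vanishes off the exceptional locus. If that locus has empty interior, the map $X\mapsto X^\sharp$ therefore embeds $\mathfrak a_0$ in $\mathfrak g$. The chain $\mathfrak a_0\supset\mathfrak a_1\supset\cdots$ is then constant from some index $k_0$ on, and the elements of $\mathfrak a_{k_0}$ are smooth.
\end{proof}

\begin{exa}\label{exa:exceptional}
Let $\ell\ge2$. For $t\in\R^2$ put $g=|t|^2+t_1^{2\ell}$, $F=(F_1,F_2)=g\,t$ and $E=t_1\partial_{t_1}+t_2\partial_{t_2}$. Consider the structure on $\R^3_s\times\R^2_t$ with first integrals
\[
W_1=s_1+iF_1,\qquad W_2=s_2+iF_2,\qquad W_3=s_3+i(F_1^2+F_2^2).
\]
The Jacobian of $F$ is $g(g+Eg)$, where $g+Eg=3|t|^2+(2\ell+1)t_1^{2\ell}$. So the exceptional locus is $\{t=0\}$, and the polynomials $F_1,F_2$ are algebraically independent.

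The form $\theta=dW_3-2F_1\,dW_1-2F_2\,dW_2$ is real, and $\widetilde\theta$ is obtained from it by substituting $t+\zeta$ for $t$ in the coefficients. By Lemma~\ref{lem:quadric} the structure is nondegenerate and tame everywhere. No nontrivial linear combination of $F_1$, $F_2$ and $F_1^2+F_2^2$ is constant. Hence every point is of finite type, and there is a single orbit.

The vector field
\[
X=s_1\partial_{s_1}+s_2\partial_{s_2}+2s_3\partial_{s_3}+\frac{g}{g+Eg}\,E
\]
satisfies $XW_1=W_1$, $XW_2=W_2$ and $XW_3=2W_3$. It is thus an infinitesimal automorphism, and $X^\sharp$ is smooth. On the other hand,
\[
\frac{g}{g+Eg}\,E=\frac13E-\frac{2\ell-2}{3}\cdot\frac{t_1^{2\ell}}{3|t|^2+(2\ell+1)t_1^{2\ell}}\,E .
\]
The derivatives of order $j$ of the last term are $O(|t|^{2\ell-1-j})$, so $X$ is of class $\mathcal C^{2\ell-2}$. The leading homogeneous part of that term at $t=0$ is a nonzero multiple of $t_1^{2\ell}|t|^{-2}E$, which is not polynomial. Hence $X$ is not smooth, and $k_0>2\ell-2$ for this structure.
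\end{exa}

\end{document}
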